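\documentclass[12pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\aug}{\mathfrak{a}}

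\title{The Ascending Chain Condition for $l$-Modular Group Algebras of the Stable Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be the direct limit of the special linear, special unitary, symplectic or orthogonal groups over a finite field of characteristic $p$. For any field $k$ of characteristic $l\neq p$, we show that every two-sided ideal of $kG$ is finitely generated. More precisely, every proper quotient of $kG$ has finite length as a bimodule and has nilpotent Jacobson radical. This radical can be nonzero, so the ideals are not determined by simple modules for the finite classical groups. The finite length statement fails when $l=p$. The proof passes through a bound, independent of $n$, on the length of the permutation module of $\SL_n(\F_q)$ on $r$-tuples of vectors, which we obtain from the $q$-Schur algebra.
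\end{abstract}

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$, and let $G$ be a stable classical group over $\F_q$, that is, the union over $n$ of one of the families $\SL_n(q)$, $\SU_{2n}(q)$, $\Sp_{2n}(q)$ or $\Omega^+_{2n}(q)$. Then $G$ is an infinite simple locally finite group. Starting from a question of Kaplansky, Zalesskii set out a programme in \cite{zalesskii} to determine the lattice of two-sided ideals in the group algebra of such a group. In \cite{hartley} it was shown that the complex group algebra of a simple group of Lie type over an infinite locally finite field has only three ideals, and in \cite{leinen} Kaplansky's question was settled for locally finite groups in characteristic $0$.

The finitary groups lie at the other extreme, as their group algebras have infinitely many ideals. The first question is then whether these ideals are finitely generated. For the finitary symmetric group in characteristic $0$, this was proved in \cite{formanek}. In positive characteristic, the maximal ideals for the finitary symmetric group were classified in \cite{baranov,coulembier}. To our knowledge, finite generation has remained open for the stable classical groups. In characteristic $0$ there is closely related work on the representations of the finite classical groups that occur in powers of the Weil representation (\cite{gurevich,guralnick,kriz}), and on tensor ideals in the associated interpolation categories (\cite{entova}).

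Let $k$ be a field of characteristic $l$. When $l=0$, an ideal of $kG$ is determined by the simple modules that it annihilates for the finite subgroups of $G$. When $l>0$ this is false, even if $l\neq p$ (Proposition~\ref{radical}), and one must control the extensions between these modules uniformly in $n$. We do this for all four families and all $q$. Throughout, ideals are two-sided.

\begin{theorem}[Main Theorem]\label{main}
Suppose $l\neq p$, and let $I$ be a nonzero ideal of $kG$. Then the lattice of ideals of $kG/I$ has finite length, and the Jacobson radical of $kG/I$ is nilpotent. In particular, $kG$ satisfies the ascending chain condition on ideals.
\end{theorem}

The finite length statement is false whenever $l=p$ (Proposition~\ref{defining}). We deduce Theorem~\ref{main} from a statement about finite groups, for which only the special linear case is needed.

\begin{theorem}[Finite Theorem]\label{finite}
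Suppose $k$ is algebraically closed and $l\neq p$. For each $r\geq 0$, the composition length of the $\SL_n(q)$-module $k[(\F_q^n)^r]$ is bounded independently of $n$.
\end{theorem}

For $l=0$ this is a form of representation stability (compare \cite{gan}). For $l>0$, the difficulty is to count trivial composition factors. We use Dipper-James theory and Ringel duality to turn this into a question about tilting modules for a quasi-hereditary algebra whose dimension is bounded independently of $n$. This use of Ringel duality follows Harman's treatment of the symmetric groups in \cite{harman}. Harman has also obtained periodicity results for unipotent representations of $\GL_n(q)$, as recalled in \cite{nagpal}.

To pass from Theorem~\ref{finite} to Theorem~\ref{main}, we attach to each ideal $I$ finitely many ideals $\partial_\psi I$, which we call its derivatives. They are defined by splitting off a Weil representation $W_\psi$ along a Heisenberg subgroup, as in Howe's theory of rank (see \cite{gurevich}). Repeatedly taking derivatives of a nonzero ideal ends at $kG$, which gives us something to induct on. The derivatives determine an ideal $\tilde I\supseteq I$, and the key step is that very little is lost in passing to $\tilde I$. Write $\aug$ for the augmentation ideal.

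\begin{proposition*}[Proposition~\ref{sandwich}]
$\aug\tilde I+\tilde I\aug\subseteq I\subseteq\tilde I$.
\end{proposition*}

This confines the simple modules for the finite-dimensional pieces of $kG/I$ to tensor products of boundedly many Weil representations. Theorem~\ref{finite} then bounds the bimodule length of each piece. In return, Theorem~\ref{main} shows that all ideals are built up from $kG$ by finitely many finite-dimensional choices.

\begin{corollary*}[Corollary~\ref{structure}]
Every nonzero ideal $I$ has finite codimension in $\tilde I$, and every subspace between $\aug\tilde I+\tilde I\aug$ and $\tilde I$ is an ideal.
\end{corollary*}

We do not compute the dimensions of these spaces, and doing so would give an explicit list of the ideals. We also leave open whether the ascending chain condition holds when $l=p$, or over coefficient rings such as $\mathbb{Z}[1/p]$.

\section{Bimodule Length and Tilting Modules}

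All algebras are unital $k$-algebras.

\begin{definition}
For an algebra $A$, write $\len(A)$ for its length as a bimodule over itself, that is, the supremum of the lengths of its strict chains of ideals. Write $\rad(A)$ for its Jacobson radical.
\end{definition}

Observe that extending the field $k$ cannot decrease $\len(A)$.

\begin{proposition}\label{limit}
Let $A$ be an increasing union of finite-dimensional subalgebras $A_n$ with $\len(A_n)\leq b$ for all $n$. Then $\len(A)\leq b$ and $\rad(A)^b=0$.
\end{proposition}

\begin{proof}
A finite strict chain of ideals of $A$ remains strict on intersecting with $A_n$ for large $n$, so $\len(A)\leq b$. Every element of $\rad(A)$ is algebraic over $k$, and hence nilpotent. So $N=\rad(A)\cap A_n$ is a nil ideal of $A_n$, and is therefore nilpotent. The powers of $N$ decrease strictly until they vanish, so $N^b=0$. This holds for every $n$.
\end{proof}

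For the rest of this section, $k$ is algebraically closed. We shall bound bimodule lengths by inducing from subgroups.

\begin{proposition}\label{induction}
Let $K\leq\Gamma$ be finite groups and let $A$ be a quotient of $k\Gamma$. Let $e$ be a central idempotent of $kK$, and let $B$ be the image of $ekK$ in $A$. Suppose that $S\otimes k[\Gamma/K]$ has length at most $c$ for every simple $A$-module $S$. Then the bimodule $AeA$ has length at most $c^2\len(B)$.
\end{proposition}

\begin{proof}
Let $X$ be a simple $B$-module. As $B\subseteq A$, it is a composition factor of the restriction to $K$ of some simple $A$-module $S$. Hence $\Ind_K^\Gamma X$ is a subquotient of $S\otimes k[\Gamma/K]$, and has length at most $c$.

Now $AeA$ is a quotient of $k\Gamma\otimes_{kK}B\otimes_{kK}k\Gamma$. The bimodule $B$ has $\len(B)$ composition factors, each of the form $X\otimes Y^*$ for simple $B$-modules $X$ and $Y$. Such a factor induces to $\Ind_K^\Gamma X\otimes(\Ind_K^\Gamma Y)^*$, which has length at most $c^2$ as a bimodule.
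\end{proof}

We also need a crude estimate for tilting modules. For quasi-hereditary algebras we follow the appendix of \cite{donkin}, and write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the simple, standard, costandard and indecomposable tilting modules.

\begin{proposition}\label{tilting}
If a quasi-hereditary algebra has dimension at most $b$, then each $T(\mu)$ has dimension at most $b(1+b^2)^b$.
\end{proposition}

\begin{proof}
By the construction in \cite{ringel}, $T(\mu)$ is a summand of the module obtained from $\Delta(\mu)$ by forming a universal extension
\[
0\rightarrow X\rightarrow X'\rightarrow\Delta(\lambda)^{\oplus\dim\Ext^1(\Delta(\lambda),X)}\rightarrow 0
\]
once for each weight $\lambda<\mu$, in decreasing order. There are at most $b$ weights. Both $\Delta(\lambda)$ and its first syzygy have dimension at most $b$, so $\dim\Ext^1(\Delta(\lambda),X)\leq b\dim X$. Thus $\dim X'\leq(1+b^2)\dim X$.
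\end{proof}

\section{Permutation Modules of Finite \texorpdfstring{$\SL_n$}{SLn}}

In this section $k$ is algebraically closed and $l\neq p$. We fix $q$ and $r$, and `bounded' means bounded independently of $n$.

\begin{definition}
Write $M(n,r)=k[(\F_q^n)^r]$. Write $t(n,r)$ for the multiplicity of the trivial module as a composition factor of the $\SL_n(q)$-module $M(n,r)$.
\end{definition}

Our first aim is to bound $t(n,r)$. Label the unipotent characters $\chi_\lambda$ of $\GL_n(q)$ by partitions $\lambda$ of $n$, with $\chi_{(n)}$ trivial. For $l>0$, let $d_\lambda$ be the multiplicity of the trivial module in the reduction of $\chi_\lambda$ modulo $l$. Let $S$ be the $q$-Schur algebra $S_q(n,n)$ over $k$, which is quasi-hereditary for the dominance order. We write $\lambda'$ for the conjugate of $\lambda$.

\begin{proposition}\label{dipper james}
$d_\lambda=[\nabla(\lambda'):L(1^n)]=(T(n):\nabla(\lambda))$, where the last term is the multiplicity in a costandard filtration.
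\end{proposition}

\begin{proof}
The first equality is a case of the theorem of \cite{dipper} that the decomposition matrix of the unipotent characters is, after conjugating partitions, that of $S$. The second is a case of the identity $[\nabla(\lambda'):L(\mu')]=(T(\mu):\nabla(\lambda))$ of \cite{donkin}, 4.2(14).
\end{proof}

The advantage of the last expression is that it only involves weights with a long first row.

\begin{lemma}\label{decomposition}
The numbers $d_\lambda$ with $\lambda_1\geq n-r$ are bounded.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of partitions $\lambda$ of $n$ with $\lambda_1\geq n-r$. It has bounded size and is upward closed for the dominance order. Let $\xi\in S$ be the sum of the weight idempotents for $\lambda\in\Pi$, so that $\xi L(\lambda)\neq0$ exactly when $\lambda\in\Pi$. By \cite{donkin}, A3.11 and A4.5, the algebra $\xi S\xi$ is quasi-hereditary, with costandard modules $\xi\nabla(\lambda)$ and indecomposable tilting modules $\xi T(\lambda)$ for $\lambda\in\Pi$. As multiplication by $\xi$ is exact, Proposition~\ref{dipper james} gives $d_\lambda\leq\dim\xi T(n)$ for $\lambda\in\Pi$.

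The dimension of $\xi S\xi$ is the number of matrices of nonnegative integers whose row sums and column sums are partitions in $\Pi$. Such a matrix has at most $r+1$ rows and columns. Its entries other than the top left one are at most $r$, and they determine that one. So $\dim\xi S\xi$ is bounded, and we conclude by Proposition~\ref{tilting}.
\end{proof}

\begin{lemma}\label{trivial}
$t(n,r)$ is bounded.
\end{lemma}

\begin{proof}
We may assume $n>r+2$. The orbits of both $\SL_n(q)$ and $\GL_n(q)$ on $(\F_q^n)^r=\Hom(\F_q^r,\F_q^n)$ are then indexed by the possible kernels. There are boundedly many of these, which proves the lemma when $l=0$.

Let $l>0$. By Clifford theory, $t(n,r)$ is the number of one-dimensional composition factors of $M(n,r)$ as a $\GL_n(q)$-module. An orbit of maps of rank $j$ contributes the module $R(k\GL_j(q)\boxtimes 1)$, where $R$ is Harish-Chandra induction from $\GL_j(q)\times\GL_{n-j}(q)$.

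By Theorem 5.1 of \cite{geck}, every Brauer character of $\GL_j(q)$ is an integer combination of reductions of characters $\chi$ lying in the Lusztig series of semisimple elements $s$ of order prime to $l$. The coefficients do not involve $n$. So it suffices to bound the number of one-dimensional factors in the reduction of $R(\chi\boxtimes1)$ for each such $\chi$.

The constituents of $R(\chi\boxtimes1)$ lie in the series of $\diag(s,1)$. By Th\'eor\`eme 2.2 of \cite{broue}, the series of non-conjugate semisimple elements of order prime to $l$ meet disjoint sets of blocks. A one-dimensional module lifts to a character in the series of a central such element, and $\diag(s,1)$ is central only when $s=1$. Thus we may assume that $\chi$ is unipotent, and we need only count trivial factors. By Pieri's rule, $R(\chi\boxtimes1)$ is then a sum of distinct $\chi_\lambda$ with $\lambda_1\geq n-j$, so we are done by Lemma~\ref{decomposition}.
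\end{proof}

The remaining composition factors can be counted directly, and this gives Theorem~\ref{finite}.

\begin{theorem}\label{finite restated}
The length of the $\SL_n(q)$-module $M(n,r)$ is bounded.
\end{theorem}

\begin{proof}
We induct on $r$, the case $r=0$ being clear, and may assume $n\geq5$. Let $U$ be the abelian group of unitriangular matrices that agree with the identity outside the first row. Fix a nontrivial character $\psi_0:\F_q\rightarrow k^\times$, and let $\chi(u)=\psi_0(u_{12})$. Taking $\chi$-eigenspaces is an exact functor to modules for the group $\SL_{n-2}(q)$ on the last $n-2$ coordinates. It kills no nontrivial simple module, since $U$ acts nontrivially on such a module and the nontrivial characters of $U$ are all conjugate.

View an element of $(\F_q^n)^r$ as a matrix with rows $x_1,\dots,x_n\in\F_q^r$. After a Fourier transform in $x_1$, the module $M(n,r)$ has a basis indexed by tuples $(\phi,x_2,\dots,x_n)$, with $\phi$ a linear form on $\F_q^r$, on which $u$ acts by $\psi_0(\sum_{i\geq2}u_{1i}\phi(x_i))$. The $\chi$-eigenspace is spanned by the tuples with $\phi(x_2)=1$ and $\phi(x_i)=0$ for $i\geq3$. It is therefore a sum of at most $q^{2r}$ copies of $M(n-2,r-1)$, one for each pair $(\phi,x_2)$.

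By induction, $M(n,r)$ thus has boundedly many nontrivial composition factors. The trivial ones are bounded by Lemma~\ref{trivial}.
\end{proof}

\section{The Ideals of the Stable Classical Groups}

Let $\F=\F_{q^2}$ in the unitary case and $\F=\F_q$ otherwise. For a finite index set $C$, let $E_C$ be the $\F$-vector space with basis $(v_i)_{i\in C}$, let $E_C^*$ be its dual (its conjugate dual in the unitary case), and put $V_C=E_C\oplus E_C^*$. Let $G_C$ be $\SL(E_C)$, $\SU(V_C)$, $\Sp(V_C)$ or $\Omega(V_C)$, the last three for the standard split forms. In each case $G_C$ acts faithfully on $V_C$ and contains $L_C=\SL(E_C)$. If $C$ and $C'$ are disjoint, then $G_C$ and $G_{C'}$ commute.

We call $C$ large if $|C|\geq5$, in which case $G_C$ and $L_C$ are quasisimple. The group $G$ is the union of the $G_C$ for $C\subset\N$. For an ideal $I$ of $kG$, we write $I_C=I\cap kG_C$.

An injection $C\rightarrow\N$ extends to an even permutation, so the embedding $G_C\rightarrow G$ that it induces is conjugation by an element of $G$. Hence $I_C$ depends only on $|C|$, up to relabelling. This allows us to enlarge the index set $\N$ by finitely many new indices, and to regard $I$ as an ideal for the enlarged group, without changing the $I_C$. We shall do so without further comment.

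Until the proof of Theorem~\ref{main restated}, $k$ is algebraically closed and $l\neq p$. We begin by recalling the Weil representations.

\begin{definition}
Let $D$ be a set of new indices. We take $D=\{a\}$ in the unitary case and in the symplectic case with $q$ odd, and $D=\{a,b\}$ otherwise.

For $C\subset\N$, define $H_C\leq G_{D\cup C}$ as follows. In the linear case, it is generated by the elementary matrices in positions $(a,i)$, $(i,b)$ and $(a,b)$, for $i\in C$. In the other cases, it is the unipotent radical of the stabiliser of $E_D$.

Let $Z=H_C\cap G_D$, and for nonempty $C$ let $Z_0=[H_C,H_C]$. These do not depend on $C$. Let $\Psi$ be the set of characters $\psi:Z\rightarrow k^\times$ that are nontrivial on $Z_0$, and let $e_\psi\in kZ$ be the idempotent of $\psi$.
\end{definition}

The following facts can be read off from the matrices. The group $Z$ is central in $H_C$, and $H_C/Z$ is isomorphic to $V_C$ or $V_C^2$, compatibly with the action of $G_C$. The group $Z_0\cong\F_q$ is a root subgroup, and equals $Z$ except in the symplectic case with $q$ even. The commutator is a nondegenerate $\F_q$-bilinear form on $H_C/Z$ with values in $Z_0$. Finally, $H_CG_C=H_C\rtimes G_C$ is the stabiliser in $G_{D\cup C}$ of a point of $V_{D\cup C}^2$. Indeed, in the linear case it is the stabiliser of $v_a$ and $v_b^*$, and otherwise it is the pointwise stabiliser of $E_D$.

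\begin{proposition}\label{weil}
Let $C$ be large and let $\psi\in\Psi$.
\begin{enumerate}
\item $e_\psi kH_C\cong\End(W_{\psi,C})$ for a simple $H_C$-module $W_{\psi,C}$.
\item There is a unique homomorphism $\omega_\psi:G_C\rightarrow(e_\psi kH_C)^\times$ such that $\omega_\psi(g)$ and $g$ act by conjugation on $e_\psi kH_C$ in the same way. The element $\omega_\psi(g)$ is unchanged on enlarging $C$.
\item The resulting $G_C$-module $W_{\psi,C}$ restricts to $L_C$ as $k[E_C]$ or $k[E_C^2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is standard (see \cite{gerardin}), but we give the argument so as to cover every $q$ and $l$.

The algebra $e_\psi kH_C$ is a twisted group algebra of the abelian $p$-group $H_C/Z$ with nondegenerate commutator, which gives (1). If $Y\leq H_C$ is an abelian subgroup with $Y\cap Z=1$ and $|Y|^2=|H_C/Z|$, then $W_{\psi,C}$ is induced from the character $1\otimes\psi$ of $YZ$. Any subgroup of $G_C$ normalising $Y$ acts on this induced module by conjugation, compatibly with $H_C$.

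By the Skolem-Noether theorem, $G_C$ acts projectively on $W_{\psi,C}$. In the orthogonal case we lift this to a linear action by taking for $Y$ the Eichler transformations attached to $v_a$ and the vectors of $V_C$. In the other cases it lifts because $G_C$ has trivial Schur multiplier (\cite{kleidman}, Theorem 5.1.4). The lift is unique as $G_C$ is perfect. If $C\subset C_1$, then both $g$ and $\omega_\psi(g)$ commute with $H_{C_1\setminus C}$, so uniqueness gives the last claim of (2).

For (3), let $Y$ and $Y'$ be the products of the root subgroups of $H_C$ corresponding to $\Hom(E_C,E_D)$ and $\Hom(E_C^*,E_D)$, or to the positions $(a,i)$ and $(i,b)$ in the linear case. Both are normalised by $L_C$, and $Y'$ is a transversal for $YZ$. As $L_C$ is perfect, its action by conjugation agrees with $\omega_\psi$. So $W_{\psi,C}\cong k[Y']$, and $Y'$ is isomorphic to $E_C$ or $E_C^2$ as an $L_C$-set.
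\end{proof}

We call the $W_{\psi,C}$ Weil modules. They allow us to define the derivatives of an ideal.

\begin{definition}
Let $\iota_\psi$ be the algebra homomorphism defined on $kG$ by $g\mapsto\omega_\psi(g)^{-1}g$, which sends $1$ to $e_\psi$. For an ideal $I$ of $kG$, put
\[
\partial_\psi I=\iota_\psi^{-1}(I),\qquad \tilde I=\{\alpha\in kG:\alpha e_\psi\in I\text{ for all }\psi\in\Psi\}.
\]
If $I\neq0$, let $\sigma(I)$ be the least size of the support of a nonzero element of $I$.
\end{definition}

Observe that $\partial_\psi I$ is an ideal of $kG$. As $e_\psi$ commutes with $G$, so is $\tilde I$, and it contains $I$. Observe also that $\sigma(I)=1$ exactly when $I=kG$.

\begin{lemma}\label{derivative}
Let $C$ be large. There is an isomorphism
\[
e_\psi k[H_CG_C]\cong\End(W_{\psi,C})\otimes kG_C
\]
sending $e_\psi g$ to $\omega_\psi(g)\otimes g$, under which the intersection with $I$ corresponds to $\End(W_{\psi,C})\otimes(\partial_\psi I)_C$. Consequently,
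\[
\tilde I_C=\Ann\Big(\bigoplus_{\psi\in\Psi}W_{\psi,C}\otimes kG_C/(\partial_\psi I)_C\Big).
\]
\end{lemma}

\begin{proof}
The left side of the isomorphism is free over $e_\psi kH_C$ on the elements $\iota_\psi(g)$ for $g\in G_C$, and these commute with $e_\psi kH_C$. This gives the isomorphism, with $\iota_\psi(g)$ corresponding to $1\otimes g$. Every ideal of the right side has the form $\End(W_{\psi,C})\otimes J$, where $J$ consists of the $\beta$ with $1\otimes\beta$ in the ideal. Hence, for $\alpha=\sum_g\alpha_gg$, we have $\alpha e_\psi\in I$ if and only if $\sum_g\alpha_g\omega_\psi(g)\otimes g$ lies in $\End(W_{\psi,C})\otimes(\partial_\psi I)_C$. This is the last claim.
\end{proof}

\begin{lemma}\label{support}
If $0\neq I\neq kG$, then $\partial_\psi I\neq0$ and $\sigma(\partial_\psi I)<\sigma(I)$.
\end{lemma}

\begin{proof}
Let $\alpha\in I_C$ have support of size $\sigma(I)$, with $C$ large, and let $g_1\neq g_2$ lie in its support. As $g_1$ and $g_2$ act differently on $H_C/Z$, the operators $\omega_\psi(g_1)$ and $\omega_\psi(g_2)$ are not proportional. Choose a linear form $f$ on $\End(W_{\psi,C})$ that vanishes on the second but not the first. Since $\alpha e_\psi\in I$, Lemma~\ref{derivative} shows that $\sum_g\alpha_gf(\omega_\psi(g))g\in\partial_\psi I$. This element is nonzero and has smaller support than $\alpha$.
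\end{proof}

We now want to compare $I$ with $\tilde I$. The definition of $\tilde I$ only involves root subgroups that commute with $\alpha$. The next lemma shows that these already see everything except the trivial module.

\begin{lemma}\label{far}
Let $C$ and $C'$ be disjoint and large, with $|C'|>2|C|$. Let $M$ be a $G_{C\cup C'}$-module and let $\alpha\in kG_C$. If $G_{C'}$ fixes $\alpha M$ pointwise, then so does $G_{C\cup C'}$.
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of the stabiliser of $E_{C'}$ in $G_{C\cup C'}$, and let $U'=U\cap G_{C'}$. Then $U/U'\cong\Hom(X,E_{C'})$, where $X=E_C$ in the linear case and $X=V_C$ otherwise. Fix a nontrivial additive character $\psi_0$ of $\F$. The characters of $U/U'$ are the maps $x\mapsto\psi_0(\tr\phi x)$, for $\phi\in\Hom(E_{C'},X)$.

For a subspace $N\subseteq E_{C'}$, let $M_N\subseteq M^{U'}$ be the sum of the eigenspaces for those $\phi$ with kernel $N$. As $U$ is a $p$-group, $M^{U'}=\bigoplus_NM_N$. As $\dim E_{C'}>\dim X$, only nonzero $N$ occur. Each $M_N$ is stable under $G_C$, while $g\in L_{C'}$ sends $M_N$ to $M_{gN}$.

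The idempotent that averages over $U'$ commutes with $\alpha$ and fixes $\alpha M$. Therefore $\alpha M=\alpha M^{U'}=\bigoplus_N\alpha M_N$, with $\alpha M_N\subseteq M_N$. But $L_{C'}$ fixes $\alpha M_N$ pointwise, so $\alpha M_N=0$ unless $N$ is stable under $L_{C'}$. This forces $N=E_{C'}$, that is, $\phi=0$. Hence $U$ fixes $\alpha M$ pointwise.

The same argument applies to the opposite unipotent radical, with $E_{C'}^*$ in place of $E_{C'}$ and $X^*$ in place of $X$. The two radicals generate a noncentral normal subgroup of $G_{C\cup C'}$, and so generate the whole group.
\end{proof}

\begin{proposition}\label{sandwich}
$\aug\tilde I+\tilde I\aug\subseteq I\subseteq\tilde I$.
\end{proposition}

\begin{proof}
Let $\alpha\in\tilde I_C$ and $g\in G_C$, with $C$ large. Choose $C'\supseteq D$ disjoint from $C$ with $|C'|>2|C|$, and let $M=kG_{C\cup C'}/I_{C\cup C'}$. Then $\alpha M$ is a $G_{C'}$-module killed by $e_\psi$ for every $\psi\in\Psi$. So $Z_0$ acts trivially on it, and hence so does the quasisimple group $G_{C'}$. By Lemma~\ref{far}, $g$ fixes the image of $\alpha$ in $M$, that is, $(g-1)\alpha\in I$. The same argument with right modules gives $\alpha(g-1)\in I$.
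\end{proof}

\begin{corollary}\label{simples}
Let $I\neq0$ and let $C$ be large. Every simple module of $kG_C/I_C$ is a composition factor of a tensor product of fewer than $\sigma(I)$ Weil modules, the empty product being the trivial module.
\end{corollary}

\begin{proof}
We induct on $\sigma(I)$. If $\sigma(I)=1$ there are no simple modules. Otherwise, let $S$ be a nontrivial one. By Proposition~\ref{sandwich} we have $\aug_C\tilde I_CS=0$, and so $\tilde I_CS=0$. A simple module killed by the annihilator of a finite-dimensional module is a composition factor of that module. So by Lemma~\ref{derivative}, $S$ is a composition factor of $W_{\psi,C}\otimes S'$ for some $\psi$ and some simple module $S'$ of $kG_C/(\partial_\psi I)_C$. We conclude by Lemma~\ref{support} and the inductive hypothesis.
\end{proof}

We are now in a position to apply Theorem~\ref{finite}.

\begin{proposition}\label{bounded}
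Let $I\neq0$. Then $\len(kG_C/I_C)$ is bounded independently of $C$.
\end{proposition}

\begin{proof}
We again induct on $\sigma(I)$, and may assume $I\neq kG$. It is enough to treat index sets $\hat C=D\cup C$ with $C$ large. Put $\Gamma=G_{\hat C}$, $K=H_CG_C$ and $A=k\Gamma/I_{\hat C}$.

Let $S$ be a simple $A$-module. As $\Gamma/K$ is an orbit in $V_{\hat C}^2$, Corollary~\ref{simples} shows that $S\otimes k[\Gamma/K]$ is a subquotient of $W\otimes k[V_{\hat C}^2]$, where $W$ is a tensor product of fewer than $\sigma(I)$ Weil modules. The Fourier transform gives $k[E_{\hat C}^*]\cong k[E_{\hat C}]$ as $L_{\hat C}$-modules. So by Proposition~\ref{weil}(3), $W\otimes k[V_{\hat C}^2]$ restricts to $L_{\hat C}$ as $k[E_{\hat C}^r]$ for some $r\leq2\sigma(I)+2$. Restriction to a subgroup cannot decrease length. Hence Theorem~\ref{finite}, applied over $\F$, gives a constant $c$, independent of $C$ and $S$, that bounds the length of $S\otimes k[\Gamma/K]$.

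For $\psi\in\Psi$, the idempotent $e_\psi$ is central in $kK$. By Lemma~\ref{derivative}, the image of $e_\psi kK$ in $A$ is a matrix algebra over $kG_C/(\partial_\psi I)_C$, and so has the same bimodule length as that algebra. Proposition~\ref{induction} now bounds the length of $Ae_\psi A$.

Finally, in the quotient of $A$ by $\sum_\psi Ae_\psi A$, the subgroup $Z_0$ maps to $1$. So all of $\Gamma$ maps to $1$, and this quotient has dimension at most $1$. Altogether,
\[
\len(A)\leq1+c^2\sum_{\psi\in\Psi}\len\big(kG_C/(\partial_\psi I)_C\big).
\]
The right side is bounded by Lemma~\ref{support} and the inductive hypothesis.
\end{proof}

This gives Theorem~\ref{main}. From here on, $k$ need not be algebraically closed unless we say so.

\begin{theorem}\label{main restated}
Let $k$ be any field with $l\neq p$. If $I$ is a nonzero ideal of $kG$, then $\len(kG/I)$ is finite and $\rad(kG/I)$ is nilpotent. Every ideal of $kG$ is finitely generated.
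\end{theorem}

\begin{proof}
Extending scalars cannot decrease bimodule length, so the conclusion of Proposition~\ref{bounded} holds over $k$. The first claim then follows from Proposition~\ref{limit}. An ascending chain of ideals of $kG$ either is zero or eventually contains a nonzero ideal, and so it stabilises.
\end{proof}

\begin{corollary}\label{structure}
Let $k$ be algebraically closed with $l\neq p$. Every nonzero ideal $I$ has finite codimension in $\tilde I$, and every subspace between $\aug\tilde I+\tilde I\aug$ and $\tilde I$ is an ideal.
\end{corollary}

\begin{proof}
By Proposition~\ref{sandwich}, $G$ acts trivially on both sides of $\tilde I/I$. This bimodule has finite length, and hence finite dimension. The second claim is immediate.
\end{proof}

\begin{corollary}
If $l\neq p$ and $G$ is a normal subgroup of finite index in $\hat G$, then $k\hat G$ satisfies the ascending chain condition on ideals. In particular, this holds for $\hat G=\GL_\infty(q)$.
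\end{corollary}

\begin{proof}
As a $kG$-bimodule, $k\hat G$ is a finite direct sum of copies of $kG$, each twisted on one side by an automorphism. It is therefore a Noetherian bimodule.
\end{proof}

We finish with two results showing that Theorem~\ref{main} cannot be simplified in the obvious ways. The first is that the radical really occurs.

\begin{proposition}\label{radical}
Let $G=\SL_\infty(q)$, and let $l$ be a prime dividing $q-1$. Then some proper quotient of $kG$ has a nonzero nilpotent ideal.
\end{proposition}

\begin{proof}
We may take $k=\F_l$. Let $R=\mathbb{Z}_{(l)}$ and $E=\bigcup_CE_C$. Let $\Lambda$ and $\Lambda_C$ be the images of $RG$ and $RG_C$ in $\End_R(R[E])$. We view operators on $R[E_C]$ as operators on $R[E]$ by letting them ignore the coordinates outside $C$. Then $\Lambda_C$ has rank at most $q^{2|C|}$, which is less than $|G_C|$ for large $C$. So $\Lambda/l\Lambda$ is a proper quotient of $kG$.

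Let $N$ be the kernel of $\Lambda/l\Lambda\rightarrow\End(k[E])$. The ring $\Lambda'_C=\mathbb{Q}\Lambda_C\cap\End_R(R[E_C])$ satisfies $l^j\Lambda'_C\subseteq\Lambda_C$ for some $j$. An element $\alpha\in\Lambda_C$ with image in $N$ lies in $l\Lambda'_C$, so $\alpha^{j+1}\in l\Lambda_C$. Thus $N$ is a nil ideal, and it is nilpotent by Theorem~\ref{main restated}. It remains to show that $N\neq0$.

Fix a large $C$ and a generator $\gamma$ of $\F_q^\times$. Let $\tau$ be the permutation of $E_C$ that multiplies the vectors on one line by $\gamma$ and fixes all other vectors. The module $\mathbb{C}[E_C\setminus\{0\}]$ is the direct sum of the constants and of the $q-1$ eigenspaces of $\F_q^\times$ on the functions with sum zero. As $G_C$ has exactly $q$ orbits on pairs of nonzero vectors, these $q$ summands are simple and pairwise non-isomorphic. Now $\tau$ preserves each summand, and fixes the constants and the zero vector. So $\tau\in\mathbb{Q}\Lambda_C$ by Wedderburn's theorem.

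We claim that $\tau\notin\Lambda$. Let $C_1\supseteq C$, and choose a set $\Sigma$ of representatives for the lines of $E_{C_1}$. For $y\neq0$, define $c(y)\in\F_q^\times$ by $y\in c(y)\Sigma$. Fix a surjective homomorphism $\log:\F_q^\times\rightarrow\F_l$, and for an operator $T$ on $R[E_{C_1}]$ with matrix $(T_{yx})$, put
\[
F(T)=\sum_{x\in\Sigma}\sum_{y\neq0}T_{yx}\log c(y)\in\F_l.
\]
This is $R$-linear in $T$. On the group of permutations of $E_{C_1}$ commuting with scalars, it is a homomorphism. As $G_{C_1}$ is perfect, $F$ therefore vanishes on $\Lambda_{C_1}$. We may choose $\Sigma$ so that $c(y)$ depends only on the coordinates of $y$ outside $C$ whenever these are not all zero. Then $F(\tau)=\log\gamma\neq0$, which proves the claim.

Let $i\geq1$ be least with $l^i\tau\in\Lambda$. Then $l^i\tau$ gives a nonzero element of $N$.
\end{proof}

The second is that the hypothesis on the characteristic is needed.

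\begin{proposition}\label{defining}
If $l=p$, then some proper quotient of $kG$ has infinite length as a bimodule.
\end{proposition}

\begin{proof}
Let $V=\bigcup_CV_C$, and let $\mathfrak{m}$ be the augmentation ideal of the group algebra $k[V]$. As a $G_C$-module, $k[V]$ is a sum of copies of $k[V_C]$, and $|V_C|^2<|G_C|$ once $|C|$ is big enough. So the annihilator $P$ of $k[V]$ in $kG$ is nonzero.

The annihilators $I_j$ of the modules $k[V]/\mathfrak{m}^j$ form a descending chain. As $l=p$, the augmentation ideal of $k[V_C]$ is nilpotent. Since $k[V_C]$ is a retract of $k[V]$, it embeds in $k[V]/\mathfrak{m}^j$ for large $j$. Hence $\bigcap_jI_j=P$.

Now let $g_1,\dots,g_j$ be nontrivial elements of $G_{C_1},\dots,G_{C_j}$, for disjoint sets $C_i$. Then $\prod_i(g_i-1)$ acts on $k[V]$ as a tensor product of nonzero operators, and has image in $\mathfrak{m}^j$. So $I_j\neq P$ for every $j$, and the chain does not stabilise.
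\end{proof}

\end{document}
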